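\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\mar}{mar}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The synchronization threshold of the weakly disordered Kuramoto model on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
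\maketitle

\begin{abstract}
We locate the onset of synchronization for noisy Kuramoto oscillators with weakly disordered frequencies on the Erd\H{o}s--R\'enyi graph $G(n,b/n)$, for every fixed $b$, and on random $(b+1)$-regular graphs. The threshold coupling solves $bI_1(\beta)/I_0(\beta)=1$. Below it, the order parameter becomes small in bounded time from every initial state. Above it, synchronization survives the disorder for a time exponential in $n$, and forever on the limiting Galton--Watson tree. In particular, synchronization is possible whenever there is a giant component. The frequencies need no moments or symmetry, and the dynamics is not reversible. The main step shows that the synchronized Gibbs states are isolated among all Gibbs states that the finite graphs can carry. It rests on a maximum principle for sets of small density and a sliding argument in the rotation angle.
\end{abstract}

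\section{Introduction}

Place an oscillator at each vertex of the Erd\H{o}s--R\'enyi graph $G_n=G(n,b/n)$, where $b>0$ is fixed. The phases take values in $\TT=\mathbb{R}/2\pi\mathbb{Z}$ and solve
\begin{equation}\label{eq:sde}
\dd\theta_v(t)=\Big(\omega_v+\beta\sum_{u\sim v}\sin(\theta_u(t)-\theta_v(t))\Big)\dd t+\sqrt2\dd W_v(t),
\end{equation}
with independent Brownian motions $W_v$ and natural frequencies $\omega_v\in\mathbb{R}$. A model with coupling $K$ and noise intensity $\sigma$ reduces to \eqref{eq:sde} by a time change, with $\beta=2K/\sigma^2$ and frequencies multiplied by $2/\sigma^2$. Coherence is measured by the order parameter
\[r=|M|,\qquad M=\frac1n\sum_v e^{i\theta_v}.\]

Oliveira, Reis and Stolerman \cite{ORS} showed that, on bounded time intervals, systems of this kind converge to infinite systems on a Galton--Watson (GW) tree. They simulated \eqref{eq:sde} on truncated trees and found that distant vertices lost coherence at every coupling they tried. This leaves open the basic question about the model.

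\medskip
\noindent\textbf{Problem:} \emph{For which $b$ and $\beta$ can $r(t)$ stay away from zero for arbitrarily long times as $n\to\infty$?}
\medskip

Two features make the problem hard. The degrees do not grow, so there is no closed mean-field equation, and for $b$ near $1$ the giant component consists mostly of long paths and dangling trees. Also, unequal frequencies destroy reversibility. They feed energy into the system at a rate proportional to $n$, so even weak disorder has a large cumulative effect.

We solve the problem in the regime of weak disorder. Let $\rho=\rho(\beta)=I_1(\beta)/I_0(\beta)$, where $I_0,I_1$ are modified Bessel functions. This function increases from $0$ to $1$. The threshold is
\[b\,\rho(\beta)=1,\]
so it is finite exactly when $b>1$.

Section \ref{sec:results} states the results. Section \ref{sec:comments} describes the proofs and the earlier literature.

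\section{Definitions and main results}\label{sec:results}

\subsection{The threshold}

Throughout, $G_n$ is either $G(n,b/n)$ with $b>0$, or a uniformly random $(b+1)$-regular graph with $b\ge2$. Its local limit $(T,o)$ is the Poisson$(b)$ GW tree or the $(b+1)$-regular tree, respectively. When $\omega=0$, the system is reversible with respect to the plane rotator measure
\[\Pi_n(\dd\theta)\propto\exp\Big(\beta\sum_{uv\in E(G_n)}\cos(\theta_u-\theta_v)\Big)\dd\theta .\]
On $T$, take the corresponding measures on large balls, with all phases outside the ball set to $0$. Their limit is the \emph{plus state} $\nu^+$. Let $\nu^\alpha$ be its rotation by $\alpha$, and put
\[m=m(\beta)=\E\,\nu^+(\cos\theta_o),\qquad \|\omega\|=\frac1n\sum_v\big(|\omega_v|\wedge1\big).\]
A common frequency does not affect $r$, and may be subtracted before $\|\omega\|$ is computed.

\begin{theorem}[Synchronization threshold]\label{thm:main}
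Let $b\rho(\beta)\ne1$ and $\eps>0$. There are $\delta,a,h,t_0>0$ such that, with probability tending to $1$ over $G_n$, the following holds for all $\omega$ with $\|\omega\|\le\delta$.
\begin{enumerate}
\item[(a)] If $b\rho<1$, then for every initial condition and every $t\ge t_0$,
\[\P\big(r(t)>\eps\big)\le e^{-an}.\]
\item[(b)] If $b\rho>1$, then $m>0$, and for every initial law $\mu\le e^{hn}\Pi_n$,
\[\P\Big(\sup_{t\le e^{an}}|r(t)-m|>\eps\Big)\le e^{-an}.\]
\end{enumerate}
\end{theorem}

The disorder strength $\delta$ depends neither on $n$ nor on time. The frequencies may depend on the graph, and a small positive fraction of them may be arbitrarily large. For example, i.i.d.\ Cauchy frequencies of small width are allowed.

\subsection{Aligned phases and the infinite tree}

At strong coupling we can also start from equal phases. Let $r_\sC$ be the order parameter computed on the largest component $\sC_n$ of $G_n$.

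\begin{theorem}\label{thm:aligned}
Let $b>1$ and $\eps>0$. For every sufficiently large $\beta$ there are $\delta,a>0$ such that, with probability tending to $1$ over $G_n$, the following holds for all $\omega$ with $\|\omega\|\le\delta$. If $\theta(0)\equiv0$, then
\[\P\Big(\inf_{1\le t\le e^{an}}r_\sC(t)<1-\eps\Big)\le e^{-an}.\]
\end{theorem}

In the hydrodynamic limit the upper bound on time disappears.

\begin{corollary}\label{cor:tree}
Consider \eqref{eq:sde} on $T$, with i.i.d.\ frequencies such that $\E(|\omega_o|\wedge1)<\delta$. The constants are those of the corresponding theorem.
\begin{enumerate}
\item[(a)] If $b\rho<1$ and the initial phases are i.i.d., then $|\E e^{i\theta_o(t)}|\le\eps$ for all $t\ge t_0$.
\item[(b)] If $b\rho>1$ and $\theta(0)\sim\nu^+$, then $\big||\E e^{i\theta_o(t)}|-m\big|\le\eps$ for all $t\ge0$.
\item[(c)] In the setting of Theorem \ref{thm:aligned}, $|\E[e^{i\theta_o(t)}\mid T\text{ infinite}]|\ge1-\eps$ for all $t\ge1$.
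\end{enumerate}
\end{corollary}

\begin{remark}
For $b=2$, the mean offspring in the simulations of \cite{ORS}, the threshold is $\beta\approx1.16$. Truncation hides this transition. On any finite tree, identical oscillators in equilibrium satisfy $\E\cos(\theta_u-\theta_v)=\rho^{\mathrm{dist}(u,v)}$ for every $\beta$.
\end{remark}

\subsection{Rigidity}

A tree can have many Gibbs states besides the $\nu^\alpha$. The next result, which drives Theorem \ref{thm:main}(b), says that the finite graphs carry none that are close to them.

\begin{theorem}[Informal version of Theorem \ref{thm:rigid}]
Let $b\rho>1$. Suppose that a Gibbs state on $T$ is a local limit of configurations on $G_n$, and that its energy is close enough to that of $\nu^+$. Then it is a rotation of $\nu^+$.
\end{theorem}

\section{Comments, references and organization}\label{sec:comments}

\subsection{Comment on proofs}

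In one unit of time, the disorder raises the entropy relative to $\Pi_n$ by at most a small multiple of $n$. The reversible part of the dynamics removes this excess, unless the system is caught in a nearly stationary state of positive entropy density. We show that there is no such state at small positive entropy density.

Nearly stationary states are locally Gibbs, so they give solutions of the cavity equations on $T$. Rotations prevent these equations from contracting. We instead compare a solution with the rotated plus states and decrease the angle until they touch. This follows the sliding method of Berestycki and Nirenberg \cite{BN}. The role of their maximum principle in small domains is played by Lemma \ref{lem:max}, which is proved by a pruning procedure similar to tree contraction \cite{MR}. The comparison uses the duplicated variables of Ginibre \cite{Gin} and Monroe \cite{Mon}.

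It remains to show that a nearly stationary state with the local statistics of $\nu^+$ also has the right entropy. For this we combine the random ordering method of \cite{AP,Alp} with the monotone representation of Chayes \cite{Cha}.

\subsection{Discussion}

The limit theorems of \cite{ORS,LRW} concern bounded times, and Ramanan \cite{Ram} lists long-time behavior and phase transitions among the open problems of the area. Lacker and Zhang \cite{LZ} study stationary solutions of gradient systems on regular trees, and Hu and Ramanan \cite{HR} treat long times in the Gaussian case. We know of no earlier proof in the literature that noisy, non-identical oscillators synchronize on $G(n,b/n)$ with $b$ fixed.

On the complete graph, Giacomin, Lu\c{c}on and Poquet \cite{GLP} proved that synchronization is stable under weak disorder. Theorem \ref{thm:main}(b) is a sparse counterpart of their result. For identical oscillators with mean-field behavior over long times, see \cite{Cop,Ban}. Without noise or disorder, random regular graphs of large degree are globally synchronizing \cite{ABK}, while random cubic graphs are not \cite{CGM}. For Glauber dynamics within an ordered phase on random regular graphs, see \cite{LS,GS}. Those dynamics are reversible and have a discrete symmetry. The link between slow dynamics and local Gibbs properties also appears in \cite{Shr,LMR}.

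The value $b\rho=1$ is known from the equilibrium theory. It is the threshold for a robust phase transition of plane rotators on trees \cite{PS}, and the replica prediction on random graphs \cite{Coo}. The equilibrium facts that we need (Lemmas \ref{lem:plus}, \ref{lem:mmp} and \ref{lem:energy}) adapt arguments from \cite{PS,MMP,DM}.

Our results have the following limits. The constant $\delta$ depends on $\beta$ and $\eps$ and is not explicit. Below the threshold we show that $r$ is at most $\eps$, and not that it vanishes at fixed disorder. Above the threshold we do not treat arbitrary initial conditions. We also leave out the case $b\rho=1$, and the variant in \cite{ORS} where the interaction is divided by the degree.

\subsection{Organization of the paper}

Sections \ref{sec:prelim} and \ref{sec:local} contain preliminaries and properties of local limits. Section \ref{sec:max} proves the maximum principle, and Section \ref{sec:rigid} proves rigidity. Section \ref{sec:stat} studies nearly stationary measures. Theorems \ref{thm:main} and \ref{thm:aligned} are proved in Sections \ref{sec:dyn} and \ref{sec:aligned}, and Corollary \ref{cor:tree} in the Appendix.

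\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Integrals and densities on tori refer to the uniform probability measure. We write $\hat p(j)=\int e^{ij\theta}p(\dd\theta)$, and $|\theta|\in[0,\pi]$ is the distance from $\theta$ to $0$. The ball of radius $R$ is $B_R(v)$, and $B_R=B_R(o)$. Positive constants $c,C$ may change from line to line and may depend on the graph model and on $\beta$.

A directed edge $e=(u,v)$ of a tree has tail $u$ and head $v$. Let $T_e$ be the component of $u$ after deleting $uv$, rooted at $u$. The \emph{children} of $e$ are the edges $(w,u)$ with $w\ne v$. The \emph{core} of a forest is the union of its bi-infinite paths, and ``the core'' means the core of $T$. A child $f$ of a core edge either is a core edge or has $T_f$ finite. Let $\zeta=\P(T\text{ infinite})$. When $T$ or $T_e$ is infinite, it a.s.\ has infinitely many ends.

\subsection{Correlation inequalities}

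We use the following classical facts about finite graphs.
\begin{itemize}
\item \emph{Ginibre} \cite{Gin}. For the weight $\exp(\sum J_{uv}\cos(\theta_u-\theta_v)+\sum\chi_v\cos\theta_v)$ with $J,\chi\ge0$, the means of $\cos j\theta_v$ and $\cos(\theta_u-\theta_v)$ are nonnegative and nondecreasing in $J$ and $\chi$.
\item \emph{Lieb--Rivasseau} \cite{Lie,Riv}. If $\chi=0$ and a vertex set $S$ separates $u$ from $z$, then
$\langle\cos(\theta_u-\theta_z)\rangle\le\sum_{v\in S}\langle\cos(\theta_u-\theta_v)\rangle'\langle\cos(\theta_v-\theta_z)\rangle$.
Here $\langle\cdot\rangle'$ keeps only the edges on the side of $S$ that contains $u$.
\item \emph{Griffiths} (see \cite{Gin}). In an Ising model with nonnegative couplings and fields, products of spins have nonnegative means and covariances. Replacing the fields by fields of any sign and smaller modulus cannot increase the modulus of such a mean.
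\item \emph{FKG} \cite{FKG}. Increasing functions are positively correlated under a log-supermodular density. Their conditional means increase with the conditioned coordinates.
\end{itemize}

\subsection{Models of random graphs}

There are sets of graphs $\mathcal G_n$ with $\P(G_n\in\mathcal G_n)\to1$ such that every sequence $G_n\in\mathcal G_n$ has the following properties.
\begin{enumerate}
\item[(G1)] $G_n$ converges locally to $T$, and the squared degrees are uniformly integrable.
\item[(G2)] Every set of $k\in[\sqrt n,a_0n]$ vertices spans at most $k(1+C_0/\log(n/k))$ edges. Here $a_0,C_0>0$ depend only on the model.
\item[(G3)] $|\sC_n|/n\to\zeta$, and deleting any $o(n)$ edges leaves a component of size $(\zeta-o(1))n$.
\end{enumerate}
Property (G1) is standard. For (G2), put $\eta=C_0/\log(n/k)\le1$. In both models the expected number of violating $k$-sets is at most $(C(k/n)^\eta)^k=(Ce^{-C_0})^k$, which is below $2^{-k}$ for large $C_0$. Property (G3) is \cite[Theorem 3.9]{BJR} for $G(n,b/n)$, and follows from edge expansion \cite{Bol} for regular graphs.

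From now on $G_n\in\mathcal G_n$ is deterministic. Sequences may be indexed by any infinite set of values of $n$, with any choice of $G_n\in\mathcal G_n$. Constants obtained by compactness are therefore uniform over $\mathcal G_n$.

\section{Local limits of marked graphs}\label{sec:local}

\subsection{Attainable laws}

Put marks from a compact metric space on the vertices or directed edges of $G_n$. Let $U(G_n,x)$ be the law of the graph with marks $x$, seen from a uniform vertex. A law of marked trees is \emph{attainable} if it is the local weak limit of some sequence $U(G_n,x_n)$. For a given mark space, the attainable laws form a compact set, and they satisfy the mass transport principle \cite{AL}.

An object is \emph{equivariant} if it is a Borel function of the marked tree that does not depend on the root. Adding equivariant marks preserves attainability. To see this, approximate the new marks in probability by a.s.\ continuous functions of finite balls, apply these functions on $G_n$, and take a diagonal sequence.

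For a set $Z$ of directed edges, put $\dens(Z)=\E\,\#\{u:(u,o)\in Z\}$. For a subgraph $H$, put $\dens(H)=\E\deg_H(o)$. In the rest of this section and in the next one, $b>1$.

\begin{lemma}\label{lem:att}
Under an attainable law the following hold.
\begin{enumerate}
\item[(a)] A root-independent event contained in $\{T\text{ infinite}\}$ has probability $0$ or $\zeta$.
\item[(b)] If $H$ is an equivariant subgraph and $a=\P(o\in H)\in(0,a_0)$, then
\[\E[\deg_H(o)-2;\,o\in H]\le 2C_0a/\log(1/a).\]
\item[(c)] Let $Z$ be an equivariant set of directed core edges that contains all core children of its elements. Then a.s.\ $Z$ is empty or contains every directed core edge.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the indicator of the event is the limit of indicators of sets $S_n$ with $o(n)$ boundary edges. By (G3), a component of size $(\zeta-o(1))n$ lies inside $S_n$ or outside it. Since this component converges to $\{T\text{ infinite}\}$, the claim follows. For (b), approximate the vertex set of $H$ in the same way and use (G2).

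For (c), let each $e\in Z$ divide a unit mass equally among its core children. An edge of $Z$ receives mass at most $1$, with equality only if all its core parents lie in $Z$. By mass transport, $Z$ is also closed under taking core parents. The core is connected and has a vertex of degree at least $3$, so these two operations reach every directed core edge.
\end{proof}

\subsection{Anchors and chains}

Let $\mathsf s(e)$ be a measurable function of $T_e$ that is a.s.\ positive when $T_e$ is infinite. Given $\mathsf s_0>0$ and $D$, call $e$ \emph{strong} if $T_e$ is infinite and $\mathsf s(e)\ge\mathsf s_0$. An interior vertex $v$ of a path is an \emph{anchor} of that path if $\deg v\le D$ and some edge $(u,v)$ with $u$ off the path is strong.

\begin{lemma}\label{lem:anchor}
One can choose $\mathsf s_0$, $D$ and $p_0>0$ so that a.s.\ the anchors have lower density at least $p_0$ along every ray of $T$.
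\end{lemma}

\begin{proof}
Let $N$ have the offspring law, and let $q_0$ be the extinction probability. For $t\in(0,1)$, put
\[\gamma=\E\sum_{i=1}^N t^{\mathbf 1\{N<D\text{ and some child }j\ne i\text{ is strong}\}}.\]
As $t,\mathsf s_0\to0$ and $D\to\infty$, this tends to $\E[Nq_0^{N-1}]<1$. Fix parameters with $\gamma<1$. By the branching property, the sum of $t^{\#\text{anchors}}$ over paths of length $R$ from $o$ has mean at most $C\gamma^R$. So the probability that some such path has at most $p_0R$ anchors is at most $C\gamma^Rt^{-p_0R}$. This is summable for small $p_0$.
\end{proof}

Fix such parameters. If $H$ has minimum degree at least $2$, a \emph{chain} of $H$ is a maximal path whose interior vertices have degree $2$ in $H$.

\begin{lemma}\label{lem:chain}
There are $c_1,c_2>0$ such that the following holds with $L(x)=\lfloor c_1\log(1/x)\rfloor$. Under an attainable law, let $H$ be an equivariant subgraph with minimum degree at least $2$ and density $x\in(0,c_2]$. Call a chain \emph{long} if it has more than $2L(x)$ anchors. Then deleting the edges of all long chains leaves density at most $(1-p_0/2)x$.
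\end{lemma}

\begin{proof}
Put $\eta=C_0/\log(1/x)$. We have $\P(o\in H)\le x/2$, and $j\le3(j-2)$ for $j\ge3$. So Lemma \ref{lem:att}(b) gives $\E[\deg_H(o);\deg_H(o)\ge3]\le3\eta x$.

The non-backtracking walk on $H$ is stationary when started from a typical directed edge, and it follows a ray. By Lemma \ref{lem:anchor} and Fatou's lemma, a given step passes an anchor with probability at least $p_0$. It passes a vertex of $H$-degree at least $3$ with probability at most $3\eta$. Hence $o$ is an anchor of a chain with probability at least $(p_0-3\eta)x/2$.

A chain that is not long is finite, so it ends at vertices of degree at least $3$. By mass transport, $o$ is an anchor of such a chain with probability at most $6L(x)\eta x$. Take $c_1=p_0/(48C_0)$ and $\eta\le p_0/12$. Then $o$ is an anchor of a long chain with probability at least $p_0x/4$, and in that case it loses both its edges.
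\end{proof}

We will iterate this lemma. If $x_{j+1}\le(1-p_0/2)x_j$ and $q\in(0,1)$, then
\begin{equation}\label{eq:sum}
\sum_{j\ge0}q^{L(x_j)}\le Cx_0^{\,c},
\end{equation}
where $c,C$ depend on $q$, and terms with $x_j=0$ are read as zero.

\section{The Maximum Principle Lemma}\label{sec:max}

This section contains the main geometric tool. A \emph{side edge} of a path is a core edge $(u,v)$ such that $v$ is an interior vertex of the path and $u$ is off the path.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $q\in(0,1)$ and $A\ge0$. Under an attainable law, let $X\ge0$ be an equivariant function on directed core edges with the following properties.
\begin{enumerate}
\item[(i)] $X_e$ is at most the maximum of $X$ over the core children of $e$.
\item[(ii)] If $e$ is the last edge of a directed core path with $L$ anchors, then $X_e$ is at most $Aq^L$ plus the maximum of $X$ over the side edges. An empty maximum is zero.
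\end{enumerate}
If $x=\dens\{X>0\}\le c_2/2$, then a.s.\ $\sup_eX_e\le CAx^{c}$. The constants depend on $q$, but not on $A$, $X$ or the law.
\end{lemma}

\begin{proof}
Take the edges on which $X>0$ in at least one direction, and let $H_0$ be the core of this forest. To obtain $H_{j+1}$ from $H_j$, delete the long chains and take the core of what is left. Put $L_j=L(\dens H_j)$, $y_0=0$ and $y_{j+1}=y_j+Aq^{L_j}$. By Lemma \ref{lem:chain}, $\bigcap_jH_j$ is a.s.\ empty. By \eqref{eq:sum}, $y_\infty\le CAx^c$.

We claim that
\begin{equation}\label{eq:entering}
X_e\le y_j\quad\text{for every core edge $e$ outside $H_j$ whose head is in $H_j$.}
\end{equation}
The initial forest has this property with bound $0$. Passing to the core preserves the bound: a new entering edge comes from a finite deleted tree, to which we apply (i) repeatedly. Deleting the long chains of $H_j$ raises the bound by at most $Aq^{L_j}$: a new entering edge is the last edge of such a chain, and we apply (ii). This proves \eqref{eq:entering}.

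Let $Z=\{e:X_e>y_\infty\}$. By (i), every edge of $Z$ has a child in $Z$. Suppose that some edge has two. Then there is a bi-infinite path made of two rays, both directed towards a common vertex, with all their edges in $Z$. This path lies in $H_0$. Let $j$ be the last index for which it lies in $H_j$. The path shares an edge with a long chain of $H_j$, and so contains that chain. One of the two rays then contains a finite piece of the chain with $L_j$ anchors. By (ii) and \eqref{eq:entering}, the last edge of this piece has $X\le y_{j+1}$, a contradiction.

So each $e\in Z$ is the last edge of a ray in $Z$ with no side edge in $Z$. This ray has infinitely many anchors, and (ii) gives $X_e\le y_\infty$. Hence $Z$ is empty.
\end{proof}

\section{Rigidity of the synchronized states}\label{sec:rigid}

A law of $(T,o,\theta)$ is \emph{Gibbs} if, given $T$ and the phases outside any finite set, the phases inside follow the plane rotator measure at coupling $\beta$. Its \emph{energy} is $\frac12\E\sum_{v\sim o}\cos(\theta_o-\theta_v)$. We also write $\nu^\alpha$ for the joint law of the tree and the phases. Let $\mathsf e^+$ be the energy of $\nu^+$.

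\begin{theorem}[Rigidity]\label{thm:rigid}
If $b\rho<1$, then $\nu^+$ is the only Gibbs law, and $m=0$. If $b\rho>1$, then $m>0$, and there is $g>0$ such that every attainable Gibbs law of energy at least $\mathsf e^+-g$ equals $\nu^\alpha$ for some $\alpha$.
\end{theorem}

\subsection{The cavity equations}

Let $k(\theta)=e^{\beta\cos\theta}/I_0(\beta)$, so that $\hat k(j)>0$ and $\hat k(1)=\rho$. A \emph{solution} is a family of probability measures $p_e$ on $\TT$, indexed by directed edges, with densities
\begin{equation}\label{eq:bp}
p_e\propto\prod_{f\text{ child of }e}k*p_f .
\end{equation}
If $T_e$ is finite, then $p_e=1$. A solution defines a Markov chain on $T$, in which $(\theta_u,\theta_v)$ has density proportional to $p_{(u,v)}(\theta_u)k(\theta_u-\theta_v)p_{(v,u)}(\theta_v)$. The energy of a solution is the energy of this chain.

Every Gibbs law gives a solution. Run \eqref{eq:bp} from point masses at the actual phases at distance $R$, and let $R\to\infty$. By backward martingale convergence, the limit exists and its chain is the law of $\theta$ given the tail $\sigma$-field. This solution is equivariant and has the same energy as the Gibbs law.

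Let $p^+$ be the solution obtained by starting from $\delta_0$ at distance $R\to\infty$. Its chain is $\nu^+$, and we write $p^\alpha$ for its rotation by $\alpha$. To define another solution $p^-$, use free boundary conditions, a coupling $\beta'<\beta$, and an extra factor $e^{\chi\cos\theta}$ in \eqref{eq:bp}. Let $R\to\infty$, then $\chi\downarrow0$, then $\beta'\uparrow\beta$. By Ginibre's inequality all these limits exist, and $0\le\hat p^-_e(j)\le\hat p^+_e(j)$.

All densities in these two constructions are even and nonincreasing on $[0,\pi]$, because products and convolutions preserve that class. Integration by parts and $|\sin j\theta|\le j|\sin\theta|$ then give $\hat p_e(j)\le\hat p_e(1)$ for $j\ge1$.

\begin{lemma}\label{lem:plus}
If $b\rho<1$, then $p^+\equiv1$. If $b\rho>1$, then a.s.\ every $e$ with $T_e$ infinite has $\hat p_e^-(1)>0$ and $\hat p^+_e(j)>0$ for all $j$. In particular, $m>0$ in the second case.
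\end{lemma}

\begin{proof}
Merge the boundary into a single vertex and apply the Lieb--Rivasseau inequality. It bounds $\hat p^+_e(1)$ by $\rho^R$ times the size of generation $R$ of $T_e$. This proves the first claim.

Let $b\rho>1$. Choose $\beta'<\beta$ and $N$ so that the tree pruned to at most $N$ children per vertex has mean offspring $b'>1/\rho'$, where $\rho'=\rho(\beta')$. Let $a_e$ be the first Fourier coefficient in the free construction on the pruned tree, with field $\chi$. By Ginibre's inequality it suffices to bound $a_e$ from below, uniformly in $\chi$.

Put $S=\sum_fa_f\le N$, where $f$ ranges over the children of $e$. Each $k*p_f$ has nonnegative Fourier coefficients and is at most $1+Ca_f$. Dropping the field at the tail of $e$ therefore gives
\[a_e\ge\rho'Se^{-CS},\qquad\text{so}\qquad \frac1{a_e}\le C'+\frac1{\rho'S}.\]
Also $a_e\ge\rho(\chi)$. By the series and parallel laws, $1/a_e$ is at most the effective resistance to depth $R$, with resistance $C'\rho'^{-j}$ at depth $j<R$ and $\rho'^{-R}/\rho(\chi)$ at depth $R$.

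Fix $\lambda\in(1/\rho',b')$. On survival, the pruned tree carries a unit flow of finite energy for the resistances $\lambda^j$ \cite[Chapters 3 and 5]{LP}. Use this flow and let $R\to\infty$. The last level contributes nothing in the limit, so the bound does not depend on $\chi$. Thus $\hat p^-_e(1)>0$ with positive probability. Positivity passes from a child to its parent, so the zero--one law for GW trees gives it a.s.\ on survival.

Finally, $\hat p^+_e(j+j')>0$ whenever two distinct children have positive coefficients of orders $j$ and $j'$. Since $T_e$ has infinitely many ends, all coefficients are positive.
\end{proof}

The next lemma is a form of the inequality of \cite{MMP}, with its case of equality.

\begin{lemma}\label{lem:mmp}
Every solution satisfies $|\hat p_e(j)|\le\hat p^+_e(j)$. If $b\rho>1$, the following also hold.
\begin{enumerate}
\item[(a)] If $T_e$ is infinite and $\hat p_e(1)=e^{i\alpha}\hat p_e^+(1)$, then $p_e=p_e^\alpha$.
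\item[(b)] An attainable solution has energy at most $\mathsf e^+$. If equality holds, then a.s.\ $p=p^\alpha$ for a deterministic $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $F_e(s,t)=p_e(s+t)p^+_e(s-t)$ is a positive semidefinite kernel. The identity
\begin{equation}\label{eq:kk}
k(x+y)k(x-y)\propto\exp(2\beta\cos x\cos y)
\end{equation}
shows that $k(s+t-\varphi)k(s-t)$ is such a kernel for every $\varphi$. Expanding the exponential shows that convolution with $k\otimes k$ preserves the property. So do mixtures, products and limits, and the claim follows from \eqref{eq:bp}.

The Fourier matrix of $F_e$ has entries $N_{jl}=\hat p_e(\frac{j-l}2)\hat p^+_e(\frac{j+l}2)$ for $j\equiv l\pmod 2$. Its minor on $\{j,-j\}$ gives the stated bound. For (a), rotate so that $\alpha=0$. The difference of the basis vectors $1$ and $-1$ is then a null vector, so $N_{2j+1,1}=N_{2j+1,-1}$. This reads $\hat p_e(j)\hat p_e^+(j+1)=\hat p_e(j+1)\hat p_e^+(j)$, and (a) follows by induction.

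For (b), let $e=(u,v)$ and $\bar e=(v,u)$. The mean of $\cos(\theta_u-\theta_v)$ under $p^+$, minus its mean under $p$, is a positive multiple of
\[\int\sin(s-s')\sin(t-t')\,e^{2\beta\cos(s-s')\cos(t-t')}F_e(s,t)F_{\bar e}(s',t').\]
Expand the exponential. Every term is nonnegative, and the first one is a positive multiple of
\[\hat p_e^+(1)\hat p^+_{\bar e}(1)-\operatorname{Re}\big(\hat p_e(1)\overline{\hat p_{\bar e}(1)}\big).\]
If the energies agree, then (a) shows that on each core edge both $p_e$ and $p_{\bar e}$ are rotations of $p^+$ by one angle. That angle is the argument of the mean of $e^{i\theta}$ at either endpoint, so it is constant on the core. It is deterministic by Lemma \ref{lem:att}(a). The remaining edges are determined by \eqref{eq:bp}.
\end{proof}

These two lemmas prove Theorem \ref{thm:rigid} when $b\rho<1$. For the rest of the section, $b\rho>1$, and anchors are defined using
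\[\mathsf s(e)=\min\{\hat p^-_e(1),\hat p^+_e(2)\}.\]

\subsection{An invariant cone}

Write a pair of angles as $(\theta,\theta')=(s-t,s+t)$, and put $(x_1,x_2,x_3,x_4)=(\cos s,\sin s,\cos t,\sin t)$. Then
\begin{align*}
\cos\theta&=x_1x_3+x_2x_4,&\sin\theta&=x_2x_3-x_1x_4,\\
\cos\theta'&=x_1x_3-x_2x_4,&\sin\theta'&=x_2x_3+x_1x_4.
\end{align*}
Split a continuous function $F(\theta,\theta')$ according to its parity in each $x_i$. This gives eight components $F^w$, where $F^w$ has the parities of
\[w\in\mathcal W=\{1,\ x_1x_3,\ x_2x_4,\ x_2x_3,\ x_1x_4,\ x_1x_2,\ x_3x_4,\ x_1x_2x_3x_4\}.\]
The set $\mathcal W$ is a group under multiplication modulo squares. Define
\[\mar(F)=\min_w\inf_{0<s,t<\pi/2}\frac{F^w}{w},\qquad \mom(F)=\min_w\int wF,\qquad\sP=\{F:\mar(F)\ge0\}.\]
Let $\mathcal K$ be convolution with $k\otimes k$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(a)] $\sP$ is closed under sums, products, uniform limits and $\mathcal K$. If $F\in\sP$ and $F^w\not\equiv0$, then $(\mathcal KF)^w/w$ has a positive lower bound.
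\item[(b)] If $F,G\in\sP$ and $G\ge g_0>0$, then $\mar(\mathcal K(G\cdot\mathcal KF))\ge c\,g_0\mom(F)$.
\item[(c)] $|\mar(\mathcal KF)-\mar(\mathcal KG)|\le C\|F-G\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For products, use $(FG)^w=\sum_{w'w''=w}F^{w'}G^{w''}$. By \eqref{eq:kk},
\[\mathcal KF=\sum_{z}c_z\,z\int zF,\]
where $z$ runs over the monomials $x_1^{i}x_2^{j}x_3^{i'}x_4^{j'}$ with $i+j=i'+j'$, and the $c_z$ are positive and summable. This gives (c). If $F\in\sP$, then every $\int zF$ is nonnegative, so $\mathcal KF\in\sP$.

Now keep only the terms of lowest degree. On the square $(0,\pi/2)^2$ we get $(\mathcal KF)^w\ge cw\int wF$, except for $w=x_1x_2$ and $w=x_3x_4$. For $w=x_1x_2$ we get
\[(\mathcal KF)^w\ge cw\Big(x_3^2\int wx_3^2F+x_4^2\int wx_4^2F\Big),\]
and $w=x_3x_4$ is symmetric. Since $x_3^2+x_4^2=1$, this completes (a). It also shows that $\int wx_3^2\mathcal KF$ and $\int wx_4^2\mathcal KF$ are both at least $c\int wF$. Since $(G\cdot\mathcal KF)^w\ge g_0(\mathcal KF)^w$ on the square, a second use of these bounds gives (b).
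\end{proof}

Given a solution $p$ and $\alpha\in[0,\pi/2]$, put $P_e^\alpha=p_e\otimes p_e^\alpha$. Then
\begin{equation}\label{eq:pair}
P^\alpha_e\propto\prod_{f\text{ child of }e}\mathcal KP^\alpha_f .
\end{equation}
Write $\hat p_e(1)=x+iy$, $a_1=\hat p^+_e(1)$ and $a_2=\hat p^+_e(2)$. The values of $2\int wP_e^\alpha$ are
\begin{equation}\label{eq:moments}
\begin{array}{ll}
w=x_1x_3,\ x_2x_4: & x\pm a_1\cos\alpha,\\
w=x_2x_3,\ x_1x_4: & a_1\sin\alpha\pm y,\\
w=x_1x_2,\ x_3x_4: & a_1(x\sin\alpha\pm y\cos\alpha),\\
w=x_1x_2x_3x_4: & \tfrac14\big(\operatorname{Re}\hat p_e(2)-a_2\cos2\alpha\big).
\end{array}
\end{equation}
If $P_e^\alpha\in\sP$, then $x\ge a_1\cos\alpha$, $|y|\le a_1\sin\alpha$ and $\operatorname{Re}\hat p_e(2)\ge a_2\cos2\alpha$. Insert these bounds in \eqref{eq:moments} at a larger angle. For a strong edge $e$ we obtain
\begin{equation}\label{eq:transversal}
P_e^\alpha\in\sP\quad\Longrightarrow\quad\mom(P_e^{\alpha'})\ge c(\alpha'-\alpha)^2\qquad(\alpha\le\alpha'\le\pi/2).
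\end{equation}
If $\alpha$ and $\alpha'$ stay in a compact subinterval of $(0,\pi/2)$, the bound improves to $c'(\alpha'-\alpha)$, where $c'$ depends on the interval.

We also have $p^+_e\otimes p^\alpha_e\in\sP$ for all $\alpha\in[0,\pi/2]$. Indeed, this pair is a limit of iterates of \eqref{eq:pair} started from
\[\mathcal K(\delta_0\otimes\delta_\alpha)\propto\exp\beta\big[(1+\cos\alpha)x_1x_3+(1-\cos\alpha)x_2x_4+\sin\alpha\,(x_2x_3+x_1x_4)\big].\]

\subsection{Sliding the angle}

For a core edge $e$, define
\[Y_e=\inf\{\alpha\in[0,\pi/2]:P_e^{\alpha'}\in\sP\text{ for all }\alpha'\in[\alpha,\pi/2]\},\qquad\inf\emptyset=\pi/2.\]
By \eqref{eq:pair}, $Y$ has property (i) of Lemma \ref{lem:max}. Let $\alpha^*$ be the essential supremum of $Y$, and put $\kappa=\tanh\beta$.

\begin{lemma}\label{lem:path}
Let $e$ be the last edge of a directed core path with $L$ anchors, and suppose that $Y\le\alpha$ on all side edges.
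\begin{enumerate}
\item[(a)] We have $Y_e\le\alpha+C\kappa^{L/2}$.
\item[(b)] If $0<\alpha^*<\pi/2$ and $\alpha\in[\alpha^*/2,\alpha^*]$, then $Y_e\le\alpha+C'\kappa^L(\alpha^*-\alpha)$, where $C'$ may depend on $\alpha^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L\ge2$ and $\alpha<\pi/2$. Let the edges of the path be $e_0,e_1,\dots$, and let $e_i$ be the edge that leaves the second-to-last anchor. Then $i\ge L-1$. Fix $\alpha'\in[\alpha,\pi/2]$.

Replace $P_{e_0}^{\alpha'}$ by a product density $\tilde P_{e_0}\in\sP$, and run \eqref{eq:pair} along the path with the other inputs unchanged. All the resulting $\tilde P_{e_j}$ lie in $\sP$. At the anchor there are at most $D$ inputs, each between $e^{-4\beta}$ and $e^{4\beta}$, and one of them comes from a strong side edge. Lemma \ref{lem:cone}(b) and \eqref{eq:transversal} give
\begin{equation}\label{eq:reference}
\mar(\mathcal K\tilde P_{e_i})\ge c(\alpha'-\alpha)^2 .
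\end{equation}

Hilbert's distance $d(f,f')=\operatorname{osc}\log(f/f')$ does not change when $f$ and $f'$ are multiplied by the same positive function. By Birkhoff's theorem \cite{Bir}, convolution with $k$ contracts it by the factor $\kappa$. Apply this in each coordinate, and put $\Delta=d(\mathcal K\tilde P_{e_0},\mathcal KP_{e_0}^{\alpha'})$. Then
\[\|\tilde P_{e_i}-P_{e_i}^{\alpha'}\|_1\le C\kappa^L\Delta .\]
By Lemma \ref{lem:cone}(c), $\mathcal KP^{\alpha'}_{e_i}\in\sP$ as soon as the margin in \eqref{eq:reference} exceeds $C\kappa^L\Delta$. In that case $P_e^{\alpha'}\in\sP$ by \eqref{eq:pair}.

For (a), take $\tilde P_{e_0}=1$, so that $\Delta\le C$. For (b), only $\alpha'\le\alpha^*$ needs to be considered. Take $\tilde P_{e_0}=P_{e_0}^{\alpha^*}$, so that $\Delta\le C(\alpha^*-\alpha)$, and use the linear form of \eqref{eq:transversal}.
\end{proof}

\begin{proposition}\label{prop:slide}
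An attainable solution with $\alpha^*<\pi/2$ is a.s.\ equal to $p^\alpha$ for a deterministic $\alpha$.
\end{proposition}

\begin{proof}
All the $P_e^{\alpha^*}$ on the core lie in $\sP$. If $\alpha^*=0$, then \eqref{eq:moments} gives $\operatorname{Re}\hat p_e(1)\ge\hat p_e^+(1)$, and Lemma \ref{lem:mmp} gives $p=p^+$. So let $\alpha^*>0$.

We first show that the supremum is attained. If not, then $\dens\{Y>\alpha\}\to0$ as $\alpha\uparrow\alpha^*$. By Lemma \ref{lem:path}(b), we may apply Lemma \ref{lem:max} to $X=(Y-\alpha)_+$ with $A=C'(\alpha^*-\alpha)$. We get
\[\alpha^*-\alpha\le CC'(\alpha^*-\alpha)\dens\{Y>\alpha\}^c,\]
which is false for $\alpha$ close to $\alpha^*$.

So with positive probability some edge has $Y_e=\alpha^*$. We work on this event. Let $Z_w$ be the set of core edges $f$ with $(P_f^{\alpha^*})^w\equiv0$. By \eqref{eq:pair} and Lemma \ref{lem:cone}(a), $Z_w$ contains the core children of its elements. By Lemma \ref{lem:att}(c), it is empty or contains every core edge.

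Let $\Gamma=\{w:Z_w=\emptyset\}$. Looking at an edge with two core children shows that $\Gamma$ is a subgroup of $\mathcal W$. It is a proper subgroup. Otherwise $\mar(\mathcal KP_f^{\alpha^*})>0$ for every core edge $f$, and continuity in the angle would give $Y_e<\alpha^*$ for every $e$.

By \eqref{eq:moments}, $\Gamma$ contains $x_1x_3$ and at least one of $x_2x_3$ and $x_1x_4$. Being proper, it contains neither the other one nor $x_2x_4$. The two corresponding moments vanish, which means that $\hat p_e(1)=e^{\pm i\alpha^*}\hat p^+_e(1)$, with the same sign on the whole core. Lemmas \ref{lem:mmp}(a) and \ref{lem:att}(a) finish the proof.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that no $g$ works. Then there are attainable solutions $p^{(j)}$, none of them a rotation of $p^+$, with energies tending to $\mathsf e^+$. By compactness and Lemma \ref{lem:mmp}(b), we may pass to a subsequence and rotate so that their laws converge to that of $p^+$. The law of $T$ is fixed and $p^+$ is a function of $T$. By Lusin's theorem, $p^{(j)}_f-p^+_f$ therefore tends to zero in probability on the edges $f$ within any fixed distance of the root.

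For every core edge $f$, Lemma \ref{lem:cone}(a) and \eqref{eq:moments} show that
\[\min_{\alpha\in[\pi/8,\pi/2]}\mar\big(\mathcal K(p^+_f\otimes p^\alpha_f)\big)>0 .\]
Hence $\dens\{Y^{(j)}>\pi/8\}\to0$. By Lemma \ref{lem:path}(a), we may apply Lemma \ref{lem:max} to $(Y^{(j)}-\pi/8)_+$ with $q=\sqrt\kappa$. For large $j$ this gives $Y^{(j)}\le\pi/4$ everywhere, which contradicts Proposition \ref{prop:slide}.
\end{proof}

We record a consequence for the finite graphs. Put $\mathsf E_n=\frac1n\sum_{uv\in E(G_n)}\cos(\theta_u-\theta_v)$.

\begin{lemma}\label{lem:energy}
If $b\rho>1$, there is $c>0$ such that $\Pi_n(\mathsf E_n<\mathsf e^+-g)\le e^{-cn}$ for large $n$.
\end{lemma}

\begin{proof}
We first show that $p^-=p^+$. The functions $e^{\chi\cos\theta}$ and $e^{\beta\sin\theta'}$ lie in $\sP$. So $p_e^-\otimes1$ and $1\otimes p_e^{\pi/2}$ lie in $\sP$, and so does their product. For $p=p^-$, this product is $P^{\pi/2}_e$. By \eqref{eq:moments}, $\mom(P_f^{\pi/2})\ge c$ on strong edges.

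By Lemma \ref{lem:cone}(b) and (c), there is $\alpha_0<\pi/2$ with the following property. If $e$ has a strong child and its tail has degree at most $D$, then $\mathcal KP_e^\alpha\in\sP$ for all $\alpha\in[\alpha_0,\pi/2]$. By Lemma \ref{lem:anchor}, every infinite line of descent meets such edges infinitely often. K\H{o}nig's lemma and \eqref{eq:pair} now give $Y\le\alpha_0$ everywhere. Proposition \ref{prop:slide} and $\hat p^-_e(1)>0$ give $p^-=p^+$.

Let $n\Phi_n(\beta,\chi)$ be the log partition function on $G_n$ with field $\chi$. By convexity,
\[\Phi_n(\beta,0)-\Phi_n(\beta',0)\ge(\beta-\beta')\,\partial_\beta\Phi_n(\beta',\chi)-2\chi .\]
By Ginibre's inequality and (G1), $\liminf\partial_\beta\Phi_n(\beta',\chi)$ is at least the energy of the free construction at $(\beta',\chi)$. Since $p^-=p^+$, we can choose $\beta'$ and then $\chi$ so that the right side exceeds $(\beta-\beta')(\mathsf e^+-g/2)$ for large $n$. Markov's inequality for $e^{-n(\beta-\beta')\mathsf E_n}$ gives the claim.
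\end{proof}

\section{Nearly stationary measures}\label{sec:stat}

Let $\mu_n$ be probability measures on $\TT^n$ with smooth positive densities. Put
\[\mathcal I_v=\int\Big|\partial_v\log\frac{\dd\mu_n}{\dd\Pi_n}\Big|^2\dd\mu_n .\]
The sequence is \emph{nearly stationary} if $\sum_v\mathcal I_v=o(n)$. A measure or function is \emph{symmetric} if it is invariant under rotating all phases by a common angle. We write $\mathcal H$ for relative entropy, and $\Ent$ for entropy relative to the uniform measure.

\begin{proposition}\label{prop:stat}
Let $b\rho\ne1$. There is $h_0\in(0,\infty]$, infinite if $b\rho<1$, with the following property. If $\mu_n$ is symmetric and nearly stationary, and $\mu_n\le e^{h_0n}\Pi_n$, then $r\to m$ in $\mu_n$-probability and $\mathcal H(\mu_n|\Pi_n)=o(n)$.
\end{proposition}

\subsection{The local Gibbs property}

\begin{lemma}\label{lem:gibbs}
Under a nearly stationary sequence, the distance from $U(G_n,\theta)$ to the set of attainable Gibbs laws tends to zero in probability.
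\end{lemma}

\begin{proof}
Fix $R$ and $N$. Call $v$ \emph{good} if all degrees in $B_{R+1}(v)$ are at most $N$. Each vertex lies in a bounded number of these balls. Let $\epsilon_v(R)$ be the mean relative entropy of $\mu_n$ with respect to $\Pi_n$ on $B_R(v)$, given the phases outside. For good $v$, the conditional density of $\Pi_n$ is bounded above and below. It therefore satisfies a log-Sobolev inequality with a constant $C(R,N)$, and
\begin{equation}\label{eq:block}
\sum_{v\text{ good}}\epsilon_v(R)\le C(R,N)\sum_u\mathcal I_u=o(n).
\end{equation}

Let $f$ be a bounded continuous function of the marked ball $B_R(v)$. Let $\Delta_v$ be $f$ minus its $\Pi_n$-conditional mean given the outside, and put $\Psi=\frac1n\sum_{v\text{ good}}\Delta_v$. Resampling one good ball changes $\Psi$ by $O(1/n)$. Pinsker's inequality gives $|\mu_n(\Psi\Delta_v)|\le C\sqrt{\epsilon_v(R)}+O(1/n)$, so $\mu_n(\Psi^2)\to0$. Using countably many $f$, $R$ and $N$, we see that every limit in law of $U(G_n,\theta)$ is a.s.\ Gibbs. It is also a.s.\ attainable.
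\end{proof}

\subsection{Transverse signs}

Put $x_v=|\cos\theta_v|$, $y_v=|\sin\theta_v|$, $\sigma_v=\sgn\cos\theta_v$ and $\tau_v=\sgn\sin\theta_v$. The densities $p_e^+$ are even. So under $\nu^+$, given $|\theta|$, the signs $\tau$ form the free Ising chain on $T$ with couplings $\beta y_uy_v$. To sample them, open each edge independently with probability $\tanh(\beta y_uy_v)$, and give the open clusters independent uniform signs.

\begin{lemma}\label{lem:finite}
If $b\rho\ne1$, then a.s.\ all open clusters are finite.
\end{lemma}

\begin{proof}
If $b\rho<1$, then $\theta_o$ is uniform and the increments along edges are i.i.d.\ with density $k$. A Fourier expansion gives $\P(o\leftrightarrow v\mid T)=\nu^+(\tau_o\tau_v)\le\rho^{\mathrm{dist}(o,v)}$. So the cluster of $o$ has finite mean size.

Let $b\rho>1$. The function $\ell_e=-(\log k*p_e^+)'$ is odd, and is nonnegative on $[0,\pi]$. On core edges it is analytic and not identically zero. Differentiating \eqref{eq:bp} gives, for $e=(u,v)$ with children $f$,
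\[\ell_e(\theta_v)=\E\Big[\sum_f\ell_f(\theta_u)\Bigm|\theta_v\Big],\quad\text{so}\quad|\ell_e(\theta_v)|=\E\Big[\mathbf 1_{\{uv\text{ open}\}}\sum_f|\ell_f(\theta_u)|\Bigm|\theta_v\Big].\]
Explore the cluster of $o$ breadth first, revealing one edge and one phase at a time. Sum $|\ell_{(u,v)}(\theta_v)|$ over the unexplored edges whose head $v$ is already in the cluster. This sum is a nonnegative martingale, so it converges. Each edge is closed with conditional probability at least $e^{-2\beta}$, and in that case the martingale drops by the term of that edge. Hence the terms tend to zero along an infinite exploration.

On the other hand, an infinite cluster contains a core edge $uv$. For some rational $t>0$, both $|\ell_{(u,v)}(\theta_v)|$ and $|\ell_{(v,u)}(\theta_u)|$ exceed $t$. By mass transport, the cluster contains infinitely many edges with this property, a contradiction.
\end{proof}

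\subsection{Entropy}

\begin{lemma}\label{lem:entropy}
Let $b\rho\ne1$. If $\mu_n$ is nearly stationary and $U(G_n,\theta)\to\nu^+$ in probability, then $\Ent(\mu_n)/n$ converges. The limit does not depend on the sequence.
\end{lemma}

\begin{proof}
\emph{Reduction to the tree.} Encode $\theta_v$ by $(\xi^1_v,\xi_v^2,\xi_v^3)=(x_v,\sigma_v,\tau_v)$. These coordinates are independent under the uniform law. Give the vertices i.i.d.\ uniform labels. Let $\sA_v^i$ be generated by the labels, by all $\xi^j_u$ with $j<i$, and by the $\xi^i_u$ for which $u$ has a smaller label than $v$. The chain rule gives
\[\Ent(\mu_n)=\sum_v\sum_{i=1}^3\Ent(\xi_v^i\mid\sA_v^i).\]
A density $f$ on $\TT$ satisfies $\sup f\le1+\pi(\int f'^2/f)^{1/2}$. So each term is at most
\begin{equation}\label{eq:site}
\Ent\big(\theta_v\mid(\theta_u)_{u\ne v}\big)\le\log\Big(1+\pi\sqrt{2\mathcal I_v+2\beta^2\deg(v)^2}\Big).
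\end{equation}
By (G1), the vertices that are not good can therefore be neglected as $N\to\infty$.

Consider the conditional density of $\xi^i_v$ given the part of $\sA_v^i$ inside $B_R(v)$, under the rotator measure on that ball. Call it $\varphi_R^i$ when the boundary phases are $0$, and $\psi_R^i$ when they have their actual values. Both are local and a.s.\ continuous functions of the labelled configuration. As functions of the angle at $v$, their logarithms have size and Lipschitz constant $O(\deg v)$. Relative entropy is nonnegative, and more conditioning increases $\Ent$. So for $R'>R$,
\[\E_{\mu_n}\log\varphi_R^i\le\Ent(\xi_v^i\mid\sA_v^i)\le\E_{\mu_n}\log\psi_{R'}^i+\epsilon_v(R').\]
By \eqref{eq:block}, all limit points of $\Ent(\mu_n)/n$ lie between $\sum_i\E_{\nu^+}\log\varphi_R^i$ and $\sum_i\E_{\nu^+}\log\psi_{R'}^i$.

Let $d_W$ be the $1$-Wasserstein distance. In view of the bounds on the densities, it suffices to prove that for almost every $T$,
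\begin{equation}\label{eq:goal}
\lim_{R\to\infty}\limsup_{R'\to\infty}\E_{\nu^+}d_W(\psi^i_{R'},\varphi^i_R)=0\qquad(i=1,2,3).
\end{equation}

\emph{The coordinates $x$ and $\sigma$.} Let $Q$ be the law of $(x,\sigma)$ on $B_R$ with zero boundary phases. Let $P$ be its law under $\nu^+$, given $|\theta|$ outside $B_R$. Summing over $\tau$ on the tree shows that both have weight
\[\prod_{uv}e^{\beta x_ux_v\sigma_u\sigma_v}\cosh(\beta y_uy_v),\]
where the product runs over edges that touch $B_R$. For $Q$ the boundary values are $x=\sigma=1$ and $y=0$.

By the Griffiths inequalities, the Ising partition function in $\sigma$ for $Q$ is log-supermodular in $x$, and its ratio to the one for $P$ is increasing in $x$. The $\cosh$ factors are log-supermodular, and those on boundary edges are decreasing in $x$. So the $x$-marginal of $Q$ is log-supermodular, and has an increasing density with respect to that of $P$.

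Let $S\subset B_R\setminus\{o\}$. By FKG, $Q(\cdot\mid x_S)$ dominates $P(\cdot\mid x_S)$, and the mean $Q(x_o\mid x_S)$ is increasing in $x_S$. Therefore the $P$-mean of the distance $d_W$ between the two conditional laws of $x_o$ equals
\[P\big[Q(x_o\mid x_S)\big]-P(x_o)\le Q(x_o)-P(x_o).\]
Averaging over the boundary gives $Q(x_o)-\nu^+(x_o)$, which tends to $0$ as $R\to\infty$.

Given $x$, the same argument applies to $\sigma$. The resulting bound is $\nu^+[Q(\sigma_o\mid x)]-\nu^+(\sigma_o)$. Since $Q(\sigma_o\mid x)$ is increasing in $x$, this is at most $Q(\sigma_o)-\nu^+(\sigma_o)$, which also tends to $0$.

So far we have conditioned on $|\theta|$ outside $B_R$, while $\psi^i_{R'}$ also sees distant signs $\tau$. Close all edges that touch $B_R$, and give fresh independent signs to the pieces of the clusters that meet $B_R$. Call the new signs $\tau'$. Given $|\theta|$ outside $B_R$, the signs $\tau'$ outside $B_R$ are independent of $|\theta|$ inside. So the bounds above remain true if we also condition on those signs. By convexity, they remain true if we condition only on $\sA^i_o$ and on $(|\theta|,\tau')$ outside $B_{R'}$.

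By Lemma \ref{lem:finite}, $\tau'=\tau$ outside $B_{R'}$ with probability tending to $1$ as $R'\to\infty$. By Kantorovich duality, the mean distance from a conditional law to $\varphi^i_R$ is Lipschitz in the total variation of the joint law. This proves \eqref{eq:goal} for $i=1,2$.

\emph{The coordinate $\tau$.} Here $\varphi^3_R$ is the $\nu^+$-law of $\tau_o$ given $|\theta|$ and the revealed signs in $B_R$. Under this conditioning, $\tau$ is still a Markov chain on the tree. Its transitions are Ising transitions in a field, so changing the sign at one end of $uv$ changes the law at the other end by at most $\tanh(\beta y_uy_v)$. We can therefore couple the chains started from $\tau_o=\pm1$ so that they differ only inside a copy of the open cluster of $o$. Revealing signs outside $B_R$ thus changes the law of $\tau_o$ by at most $\P(o\leftrightarrow B_R^c)$ in mean total variation. By Lemma \ref{lem:finite}, this proves \eqref{eq:goal} for $i=3$.
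\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
If $b\rho>1$, take $h_0=c/2$ with $c$ from Lemma \ref{lem:energy}. In both regimes, Lemma \ref{lem:gibbs} and Theorem \ref{thm:rigid} show that $U(G_n,\theta)$ approaches $\{\nu^\alpha:\alpha\in\TT\}$ in probability. Hence $r\to m$ and $\mathsf E_n\to\mathsf e^+$. The same holds under $\Pi_n$, so
\[\mathcal H(\mu_n|\Pi_n)=\Ent(\mu_n)-\Ent(\Pi_n)+o(n).\]
If $b\rho<1$, Lemma \ref{lem:entropy} finishes the proof.

If $b\rho>1$, we first fix the global angle. Multiply both measures by
\[w_n=\exp(\sqrt n\operatorname{Re}M)/I_0(\sqrt n|M|).\]
This function has mean $1$ on each rotation orbit, with $|\log w_n|\le2\sqrt n$ and $|\nabla\log w_n|^2\le4$. By symmetry, the new measures are nearly stationary probability measures, and their entropies change by $O(\sqrt n)$. Since $m>0$, they satisfy $\arg M\to0$ in probability, and so $U(G_n,\theta)\to\nu^+$. Lemma \ref{lem:entropy} now applies.
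\end{proof}

\section{Long-time behavior}\label{sec:dyn}

Let $\P^\omega_\mu$ be the law of \eqref{eq:sde} started from $\mu$, where $\mu$ may have mass less than $1$. Let $S_t$ be the semigroup for $\omega=0$. The dynamics commutes with rotations, and $r$ and $r_\sC$ are symmetric. We may therefore take all initial laws to be symmetric. Norms refer to $L^2(\Pi_n)$, and $n$ is large throughout.

\subsection{One unit of time}

For every $\gamma>0$ there is $\delta>0$ such that $\|\omega\|\le\delta$ implies
\begin{equation}\label{eq:girsanov}
\P_\mu^\omega\big((\theta(t)-t\omega)_{t\le1}\in A\big)\le e^{\gamma n}\,\P^0_\mu(A)^{1/2},\qquad\Pi_n(O-\omega)\le e^{\gamma n}\,\Pi_n(O)
\end{equation}
for all $\mu$, all sets $A$ of paths and all sets $O$ of configurations. Indeed, $\theta(t)-t\omega$ solves the equation with $\omega=0$, up to an extra drift at $v$ of size at most $\beta\Delta_v$, where
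\[\Delta_v=\sum_{u\sim v}\big(2\wedge(|\omega_u|+|\omega_v|)\big).\]
By (G1), $\limsup\frac1n\sum_v\Delta_v^2\to0$ as $\delta\to0$, uniformly in $\omega$. Girsanov's theorem and Cauchy--Schwarz give the first bound. The second holds because translation by $\omega$ changes the log density of $\Pi_n$ by at most $\beta\sum_v\Delta_v$.

Call $h>0$ a \emph{trapping level} if some symmetric nearly stationary sequence satisfies
\[\mu_n\le e^{(h+o(1))n}\Pi_n\qquad\text{and}\qquad\mathcal H(\mu_n|\Pi_n)\ge(h-o(1))n .\]
By Proposition \ref{prop:stat}, there is no trapping level in $(0,h_0)$.

\begin{lemma}\label{lem:descent}
Suppose that $[h_1,h_2]\subset(0,\infty)$ contains no trapping level. There are $\eta\in(0,1)$ and $\delta>0$ such that the following holds for $\|\omega\|\le\delta$ and $h\in[h_1,h_2]$. Let $\mu\le e^{hn}\Pi_n$ be symmetric, with mass at most $1$. Then the law at time $1$ is the sum of a symmetric measure bounded by $e^{(h-\eta/2)n}\Pi_n$ and a measure of mass at most $e^{-\eta n/10}$.
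\end{lemma}

\begin{proof}
Let $f=\dd\mu/\dd\Pi_n$ and $f_t=S_tf$. We claim that for small $\eta$,
\begin{equation}\label{eq:l2}
\|f_1\|^2\le e^{(h-\eta)n}.
\end{equation}
If not, there is a sequence along which $h$ converges and $\|f_1\|^2\ge e^{(h-o(1))n}$. We have $\|f_0\|^2\le e^{hn}$ and
\[\frac{\dd}{\dd t}\log\|f_t\|^2=-2\frac{\|\nabla f_t\|^2}{\|f_t\|^2}.\]
So for some $t=t_n\in(0,1)$, the measures $\mu_n=f_t^2\,\Pi_n/\|f_t\|^2$ are nearly stationary. Since $f_t\le e^{hn}$ and $\|f_t\|\ge\|f_1\|$, their densities are at most $e^{(h+o(1))n}$. By Jensen's inequality,
\[\mathcal H(\mu_n|\Pi_n)\ge-2\log\frac{\Pi_n(f_t)}{\|f_t\|}\ge(h-o(1))n .\]
This gives a trapping level, and the contradiction proves \eqref{eq:l2}.

Let $O$ be the set where the density of the disordered system at time $1$ exceeds $e^{(h-\eta/2)n}$. Then $\Pi_n(O)\le e^{-(h-\eta/2)n}$. By \eqref{eq:girsanov} with $\gamma=\eta/50$,
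\[\P^\omega_\mu(\theta(1)\in O)\le e^{\gamma n}\big(\|f_1\|\,\Pi_n(O-\omega)^{1/2}\big)^{1/2}\le e^{-\eta n/10}.\qedhere\]
\end{proof}

The second half of this proof uses only \eqref{eq:l2}, so it can also be applied to singular initial laws. Let $f_t^x$ be the density with respect to $\Pi_n$ at time $t$, for $\omega=0$ and $\theta(0)=x$. Let $\Pi_n(x)$ be the density of $\Pi_n$ at $x$. For $t\le1$ we have
\begin{equation}\label{eq:heat}
\|f_1^x\|^2\le\|f^x_t\|^2=f_{2t}^x(x)\le\Pi_n(x)^{-1}e^{2t\beta|E(G_n)|}(C/\sqrt t)^n,
\end{equation}
with $C$ absolute. To see this, put $V=\beta n\mathsf E_n$. The generator is conjugate to $\Delta-(|\nabla V|^2/4+\Delta V/2)$, and the potential is at least $-\beta|E(G_n)|$. The Feynman--Kac formula gives \eqref{eq:heat}. Averaging over rotations does not increase the norm.

\subsection{Proof of Theorem \ref{thm:main}}

We first show that, for some $c_*>0$,
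\begin{equation}\label{eq:ld}
\Pi_n(|r-m|>\eps/3)\le e^{-c_*n}.
\end{equation}
If not, this probability is $e^{-o(n)}$ along a subsequence. Let $\mu_n\propto\exp(nt_n(r^2-m^2)^2)\Pi_n$, with $t_n\to0$ slowly enough. Then $\mu_n$ is symmetric and nearly stationary, its density is at most $e^{o(n)}$, and $r$ stays away from $m$ in $\mu_n$-probability. This contradicts Proposition \ref{prop:stat}.

Fix $h\in(0,\min\{h_0,c_*/2\})$. When $\omega=0$, the process $M$ has bounded drift and quadratic variation $O(t/n)$. Apply \eqref{eq:ld} on a grid of mesh $1/n$, and the exponential martingale inequality between grid points. This gives
\[\P^0_{\Pi_n}\Big(\sup_{t\le1}|r(t)-m|>2\eps/3\Big)\le(n+2)e^{-c_*n}.\]
For $t\le1$, translation by $t\omega$ changes $r$ by at most $2\delta$. So for small $\delta$, \eqref{eq:girsanov} yields
\begin{equation}\label{eq:window}
\P^\omega_\mu\Big(\sup_{t\le1}|r(t)-m|>\eps\Big)\le e^{-c_*n/5}\qquad\text{whenever }\mu\le e^{hn}\Pi_n .
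\end{equation}

\emph{Part (b).} Iterate Lemma \ref{lem:descent} at the level $h$. At each integer time $j$, the law is bounded by $e^{hn}\Pi_n$, apart from a mass of at most $je^{-\eta n/10}$. Use \eqref{eq:window} and sum over $j\le e^{an}$, with $a$ small.

\emph{Part (a).} Here $m=0$ and $h_0=\infty$. By \eqref{eq:heat}, there is $h_2>h$ such that \eqref{eq:l2} holds at the level $h_2$ for every initial law. Apply Lemma \ref{lem:descent} on $[h,h_2]$. After $t_0=1+\lceil2h_2/\eta\rceil$ steps, the law is bounded by $e^{hn}\Pi_n$, apart from a mass of at most $t_0e^{-\eta n/10}$. Now \eqref{eq:ld} gives the claim at time $t_0$. For $t>t_0$, start the argument at time $t-t_0$. \qed

\section{Aligned initial phases}\label{sec:aligned}

For Theorem \ref{thm:aligned} we need a level of order $\beta$ that is not trapping. This comes from a version of rigidity at zero temperature. In this section $b>1$, and constants do not depend on $\beta$.

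The \emph{cost} of an edge $vw$ is $1-\cos(\theta_v-\theta_w)$. The cost of a law is half the mean total cost of the edges at the root. A \emph{ground state} is a configuration in which no finite modification lowers the cost.

\begin{lemma}\label{lem:ground}
There is $g_1>0$ such that every attainable law on ground states with cost at most $g_1$ has cost $0$.
\end{lemma}

\begin{proof}
In a ground state, finite components are constant, and finite branches take the phase of the vertex they hang from. So we work on the core. Define anchors by letting $\mathsf s(e)$ be the effective conductance from the head of $e$ to infinity through $e$, with unit conductances. It is positive because infinite GW trees with $b>1$ are a.s.\ transient \cite{LP}.

Let $V_\alpha$ be the set of core vertices with $|\theta_v|>\alpha$, and let $H_\alpha$ be the core of the forest that it induces. By Lemma \ref{lem:att}(a), an attainable law of cost $0$ has a deterministic constant phase on infinite trees. By compactness, if $g_1$ is small, we can rotate so that $\dens(H_{\pi/16})$ is as small as we wish.

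\emph{Folding.} Let $\alpha\le\pi/4$ and $u_v=(|\theta_v|-\alpha)_+$. Let $F:\TT\to[-\alpha,\alpha]$ be the continuous map that is the identity on $[-\alpha,\alpha]$ and affine on the complementary arc. On that arc its slope has modulus at most $1/3$. Apply $F$ to the phases on a finite set $\Lambda\subset V_\alpha$. The effect on an edge $vw$ with $w\in\Lambda$ is as follows.
\begin{itemize}
\item If $v\in\Lambda$ or $v\notin V_\alpha$, the distance between the two phases falls by at least $\frac23|u_v-u_w|$. So the cost falls by at least $c(u_v-u_w)^2$.
\item Otherwise the cost rises by at most $2\wedge C(u_v^2+u_w^2)$. To check this, we may assume that $u_v,u_w\le\pi/4$ and $\theta_w=\alpha+u_w$. Then $\theta_w$ decreases by at most $2u_w$, and $\sin(\theta_w-\theta_v)\ge-(u_v+u_w)$ along the way.
\end{itemize}

\emph{Decay along chains.} Let $z_{-L},\dots,z_L$ be consecutive anchors of a chain of $H_\alpha$. Each interior vertex of the chain is the root of a finite tree in $V_\alpha$ that hangs off the chain. Let $\mathcal E_l$ be the sum of $(u_v-u_w)^2$ over the chain edges between $z_{-l}$ and $z_l$, and over all core edges off the chain that touch the trees rooted in this segment.

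For an anchor $z$, the part of this sum that belongs to its own tree is at least $\mathsf s_0u_z^2$, by Dirichlet's principle. Fold the vertices strictly between $z_{-l}$ and $z_l$, together with their trees. Only the two end edges can become more costly. Minimality gives
\[\mathcal E_{l-1}\le C\wedge C(\mathcal E_l-\mathcal E_{l-1}).\]
Hence $u_{z_0}\le Cq^L$ for some $q<1$.

\emph{Iteration.} Put $\alpha_0=\pi/16$ and $\alpha_{j+1}=\alpha_j+Cq^{L(\dens H_{\alpha_j})}$. Every long chain of $H_{\alpha_j}$ has an interior vertex outside $V_{\alpha_{j+1}}$, so none of its edges lies in $H_{\alpha_{j+1}}$. By Lemma \ref{lem:chain} and \eqref{eq:sum}, the $\alpha_j$ stay below $\pi/4$ and the densities tend to $0$. So $H_{\pi/4}$ is empty, and each component of $V_{\pi/4}$ is finite or has one end.

Folding a finite component would lower the cost. In a component with one end, take the anchors $z_1,z_2,\dots$ along a ray, and define $\mathcal E_l$ using the whole finite part behind $z_l$. The same inequality holds for all $l$. It forces $\mathcal E_l=0$, which contradicts $u_{z_l}>0$.

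Thus $|\theta_v|\le\pi/4$ on the core. Multiply the equation $\sum_{v\sim o}\sin(\theta_v-\theta_o)=0$ by $\theta_o$ and use mass transport on the core. We find that $(\theta_v-\theta_o)\sin(\theta_v-\theta_o)=0$ on every core edge. So the cost is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aligned}]
Let $n\mathsf D_n$ be the total cost on $G_n$. By compactness, (G3) and Lemma \ref{lem:att}(a), there is $g\in(0,g_1)$ such that $\mathsf D_n\le g$ implies $r_\sC\ge1-\eps/3$ for large $n$.

Put $h=\beta g/4$. Restricting to phases with $|\theta_v|\le\beta^{-1/2}$ shows that $(c/\sqrt\beta)^n\le\int e^{-\beta n\mathsf D_n}\le1$. So for large $\beta$,
\begin{equation}\label{eq:cost}
\Pi_n(\mathsf D_n>g)\le e^{-3hn}.
\end{equation}
Weak limits of Gibbs laws as $\beta\to\infty$ are supported on ground states. By Lemma \ref{lem:ground} and compactness, for large $\beta$ every attainable Gibbs law of cost at most $g$ has cost at most $g/16$.

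Let $\mu_n\le e^{(h+o(1))n}\Pi_n$ be nearly stationary. By \eqref{eq:cost} and Lemma \ref{lem:gibbs}, $\limsup\mu_n(\mathsf D_n)\le g/16$. The chain rule and \eqref{eq:site} give
\[\mathcal H(\mu_n|\Pi_n)\le\Ent(\mu_n)+\beta n\,\mu_n(\mathsf D_n)\le n\big(C\log\beta+h/4+o(1)\big).\]
So $h$ is not a trapping level when $\beta$ is large.

The density of $\Pi_n$ is largest at $x=0$, so $\Pi_n(0)\ge1$. With $t=1/\beta$, \eqref{eq:heat} gives $\|f_1^0\|^2\le(C\sqrt\beta)^n\le e^{(h-1)n}$ for large $\beta$. Thus \eqref{eq:l2} holds for the first step. We conclude as in the proof of Theorem \ref{thm:main}(b), with $r_\sC$ in place of $r$ and \eqref{eq:cost} in place of \eqref{eq:ld}.
\end{proof}

\appendix

\section{Passage to the infinite tree}

The interaction in \eqref{eq:sde} is not divided by the degree, so we give the locality estimate that replaces the one in \cite{ORS}. Let $D_R$ be the largest degree in $B_R$. Consider two processes with the same initial phases, frequencies and Brownian motions, both of which satisfy \eqref{eq:sde} on $B_{R-1}$. They differ by at most $2\beta D_Rt$ on $B_{R-1}$. Integrating the equations inwards $R-1$ times gives
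\[\sup_{s\le t}|\theta_o(s)-\theta'_o(s)|\le\frac{(2\beta D_Rt)^R}{R!}.\]
Poisson tails are superexponential, so $D_R=o(R)$ a.s.\ on $T$. Hence the solutions on finite balls converge to a solution on $T$, and this solution is unique.

The same estimate holds on $G_n$. Suppose that $U(G_n,\theta(0))$ converges in probability to the initial law on $T$, and take i.i.d.\ frequencies. The law of large numbers for functions of finite balls then gives, for fixed $t$,
\[M(t)\to\E e^{i\theta_o(t)}\qquad\text{in probability.}\]
By (G3), the average over $\sC_n$ converges to the same mean conditioned on $T$ being infinite. Also $\|\omega\|\le\delta$ with probability tending to $1$.

Parts (a) and (c) of Corollary \ref{cor:tree} now follow from Theorems \ref{thm:main}(a) and \ref{thm:aligned}. For part (b), apply Theorem \ref{thm:main}(b) to the initial law $w_n\Pi_n$ from the proof of Proposition \ref{prop:stat}. It is bounded by $e^{2\sqrt n}\Pi_n$ and has local limit $\nu^+$. \qed

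\end{document}
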